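# $p$-TORSION IN THE CLASS GROUPS OF RANDOM UNRAMIFIED $p$-EXTENSIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Starting from an arbitrary number field, pass repeatedly to an unramified cyclic extension of degree $p$ chosen uniformly at random. We show that the field $L$ reached after $s$ steps satisfies $|\mathrm{Cl}_L[p]|\le|\mathrm{disc}_L|^{\varepsilon}$ with probability at least $1-Ce^{-cs}$, where $C,c>0$ depend only on $p$ and $\varepsilon$. In particular, every number field has an unramified extension, of degree bounded in terms of $p$ and $\varepsilon$ alone, in which this inequality holds. The same method applies to towers with wild ramification of bounded depth, and shows that the Galois group of an asymptotically good $p$-extension has rank gradient zero. Examples show that exceptional towers exist. All results are unconditional.

## Introduction

Let $p$ be a prime number and $K$ a number field, with class group $\mathrm{Cl}_K$ and absolute discriminant $D_K$. The *$\varepsilon$-conjecture* ([BS], [D], [Z]) predicts that $|\mathrm{Cl}_K[p]|\ll D_K^{\varepsilon}$ as $K$ runs over the fields of a given degree. The class number itself gives the exponent $1/2$. Under the Generalized Riemann Hypothesis, Ellenberg and Venkatesh [EV] lowered this to $1/2-1/(2p(n-1))$ in degree $n$. Savings of a similar kind are known unconditionally for $p=2$ [BSTTTZ], and for almost all members of various families ([EPW], [PTW]). Klüners and Wang [KW] proved the conjecture for $p$-extensions of given degree of a fixed base field, where the discriminant grows through ramification.

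Unramified extensions behave differently. If $L/K$ is unramified, then $\log D_L$ is proportional to $[L:K]$, so the inequality $|\mathrm{Cl}_L[p]|\le D_L^\varepsilon$ asks that the $p$-rank of $\mathrm{Cl}_L$ be small compared with the degree. This can fail: Hajir [Ha] constructed unramified $p$-towers in which the $p$-rank grows linearly. Such towers are the basis of the study of mean exponents of class groups in [HM2]. The question of linear growth arises equally for the towers $K_{S,\nu}/K$ with ramification of bounded depth, which Hajir and Maire [HM1] introduced and showed to have bounded root discriminant.

In this paper, we show that such growth is exceptional, uniformly over all base fields. Put $L_0=K$, and let $L_{s+1}$ be chosen uniformly at random among the unramified cyclic extensions of $L_s$ of degree $p$. If there is none, put $L_{s+1}=L_s$. Our main result (Theorem 6.1) is that for every $\varepsilon>0$ there are explicit constants $C,c>0$, depending only on $p$ and $\varepsilon$, such that
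$$\Pr\Big(|\mathrm{Cl}_{L_s}[p]|>D_{L_s}^{\,\varepsilon}\Big)\le Ce^{-cs}\qquad\text{for every number field }K\text{ and every }s\ge0.$$
The constants involve neither the degree nor the discriminant of $K$.

There are three consequences.

1. The $\varepsilon$-conjecture holds after a bounded unramified base change. There is a number $N(p,\varepsilon)$ such that every number field has an unramified extension $L$ of degree at most $N(p,\varepsilon)$ with $|\mathrm{Cl}_L[p]|\le D_L^\varepsilon$.
2. The same inequality holds in every Hilbert $p$-class field tower, from a level depending only on $p$ and $\varepsilon$ onward.
3. For finite $\nu$, every infinite quotient of $G_{S,\nu}=\mathrm{Gal}(K_{S,\nu}/K)$ has rank gradient zero.

The last statement complements [HM1, Corollary 7.7], which reformulates the tame Fontaine–Mazur conjecture as saying that infinite $p$-adic analytic extensions have unbounded root discriminant. Analytic pro-$p$ groups are those whose open subgroups have bounded generator-rank. We obtain the same conclusion at the opposite extreme, where the generator-rank grows linearly with the index.

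We do not prove the $\varepsilon$-conjecture itself. The theorem gives no new bound for $\mathrm{Cl}_K[p]$, and it concerns only $p$-torsion in $p$-extensions. The probability measure also matters: if all towers of length $s$ are given equal weight, the conclusion is false (Proposition 7.2).

The proof rests on a refinement of Schreier's inequality (Theorem 4.1). Roughly, passing to a random subgroup of index $p$ lowers the order of a definite proportion of the small cyclic factors of the abelianization. After a bounded number of steps, a definite proportion of the generators allowed by Schreier's inequality has been lost. If the $p$-rank of a class group is comparable to $\log D_L$, the class number bound forces many of its cyclic factors to be small. The loss therefore continues until the rank is small.

The nearest group-theoretic precedent known to us is Blackburn's bound [B] for the number of generators of the commutator subgroup of a $p$-group in terms of its abelianization. We do not use it. Three of our tools are adapted from elsewhere:

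- the determinant of section 4 is the one familiar from proofs of the principal ideal theorem;
- the divisibility argument of Proposition 3.1 is modeled on the Chevalley–Warning theorem (cf. [Ax]);
- Proposition 3.2 uses the self-correction of low-degree polynomials, as in [AKKLR].

The paper is organized as follows. Sections 1 and 2 contain the notation and the class number bounds. Section 3 treats matrices over a group ring. Sections 4 and 5 prove the theorems on pro-$p$ groups, and section 6 applies them to number fields. Section 7 discusses the exceptional towers.

## Part 1. Preliminaries

## 1. The setup

A $p$-extension is a Galois extension with pro-$p$ Galois group. "Unramified" includes the infinite places. Subgroups of profinite groups are closed. We use the following notation.

- $h_L=|\mathrm{Cl}_L|$, and $\mathrm{rd}_L=D_L^{1/[L:\mathbb Q]}$ is the root discriminant;
- $K_\emptyset$ is the maximal unramified $p$-extension of $K$;
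- for a finite set $S$ of primes of $K$ and $\nu:S\to[0,\infty)$, $K_{S,\nu}$ is the maximal $p$-extension of $K$ unramified outside $S$ whose upper ramification group of index $\nu_{\mathfrak p}$ vanishes at each $\mathfrak p\in S$;
- $d(G)=\dim_{\mathbb F_p}G/G^p[G,G]$;
- for a finitely generated pro-$p$ group $G$ and $j\ge1$, $d_j(G)=\dim_{\mathbb F_p}p^{j-1}G^{ab}/p^jG^{ab}$.

Thus $d_j(G)$ counts the procyclic factors of $G^{ab}$ of order at least $p^j$, and $d(G)=d_1(G)\ge d_2(G)\ge\cdots$. An open subgroup of index $n$ in a free pro-$p$ group of rank $d$ is free of rank $1+n(d-1)$. This gives Schreier's inequality, which we use in the form
$$d(H)\le[G:H]\,d(G)\qquad(H\text{ open in }G).\tag{1}$$

**Definition 1.1.** The *random chain* of a finitely generated pro-$p$ group $G$ is the Markov chain $G=H_0\supseteq H_1\supseteq\cdots$ in which $H_{s+1}$ is uniformly distributed among the subgroups of index $p$ of $H_s$. If $H_s=1$, we put $H_{s+1}=1$. When $G=\mathrm{Gal}(M/K)$, the fixed fields $L_s$ of the $H_s$ form the *random tower* of $M/K$.

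For $M=K_\emptyset$, this is the tower described in the introduction.

**Definition 1.2.** Let $B>1$. A pro-$p$ group $G$ is *$B$-bounded* if $|H^{ab}|\le B^{[G:H]}$ for every open subgroup $H$. For such a group we put
$$\eta_j(H)=\frac{d_j(H)\log p}{[G:H]\log B},\qquad \eta(H)=\eta_1(H).$$

A $B$-bounded group is finitely generated. From $p^{jd_j(H)}\le|H^{ab}|$ and (1), we get
$$\eta_j(H)\le 1/j,\qquad\quad \eta(H')\le\eta(H)\quad\text{for }H'\subseteq H.\tag{2}$$

## 2. Bounds for abelian extensions

The following two estimates are standard. We include proofs because we need them with no unspecified constants.

**Lemma 2.1.** *For every number field $L$, we have $h_L\le D_L$.*

*Proof.* Let $n=[L:\mathbb Q]$; we may assume $n\geq 2$. If every ideal class contains an integral ideal of norm at most $x$, then
$$h_L\le x^2\zeta_L(2)\le x^2(\pi^2/6)^n.$$
For $n=2$ we may take $x^2=D_L/3$, which suffices. For $n\ge3$, Minkowski's bound gives $h_L\le(n!/n^n)^2(2\pi/3)^nD_L$. The coefficient is less than $1/2$ for $n=3$ and decreases with $n$. □

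**Lemma 2.2.** *If $F/L$ is an abelian extension of number fields, then $[F:L]\le(2\,\mathrm{rd}_F^2)^{[L:\mathbb Q]}$.*

*Proof.* Let $n=[L:\mathbb Q]$, and let $\mathfrak f$ be the finite part of the conductor of $F/L$. For each $\mathfrak p\mid\mathfrak f$, the characters of $\mathrm{Gal}(F/L)$ whose conductor has smaller exponent at $\mathfrak p$ than $\mathfrak f$ form a proper subgroup. The conductor-discriminant formula therefore gives
$$(N\mathfrak f)^{[F:L]/2}\le D_F/D_L^{[F:L]},$$
that is, $N\mathfrak f\le \mathrm{rd}_F^{2n}/D_L^2$. By class field theory, $[F:L]\le2^nh_LN\mathfrak f$. Now apply Lemma 2.1. □

## Part 2. Random subgroups of pro-$p$ groups

## 3. Matrices over a group ring

Let $\mathcal O=\mathbb Z_p[\zeta_p]$ and $\lambda=\zeta_p-1$, and let $v$ be the valuation with $v(\lambda)=1$. Fix $j\ge1$ and put
$$q=p^j,\qquad e=v(q)=j(p-1).$$
For an $m\times m$ matrix $N$ over $\mathcal O$, let $\rho(N)$ be the number of its elementary divisors of valuation at most $e$. Equivalently, $\rho(N)$ is the minimal number of generators of the $\mathcal O$-module spanned by the rows of $N$ in $(\mathcal O/q\lambda)^m$. Thus $\rho(N)$ depends only on $N$ modulo $q\lambda$. Since $\mathcal O$ is a principal ideal domain, passing to a submodule does not increase the number of generators, so
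$$\rho(N\pm N')\le\rho(N)+\rho(N').\tag{3}$$

Let $A$ be a finite elementary abelian $p$-group, and put $\hat A=\mathrm{Hom}(A,\mu_p)$. Each $\chi\in\hat A$ extends to a ring homomorphism $\mathbb Z_p[A]\to\mathcal O$. We write it as $f\mapsto f(\chi)$ and apply it to matrices entrywise. Note that $f(\chi)\equiv f(1)\pmod\lambda$.

**Proposition 3.1.** *Let $M$ be an $m\times m$ matrix over $\mathbb Z_p[A]$ with $M(1)=0$. Suppose $X\subseteq\hat A$ is a subgroup of order $p^m$ such that $-q$ is an eigenvalue of $M(\chi)$ for every $\chi\ne1$ in $X$. Then*
$$\max_{\chi\in X}\rho(M(\chi))\ge\frac m{je}.$$

*Proof.* Let $r$ be the maximum. Let $E_n\in\mathbb Z_p[A]$ be the sum of the principal $n\times n$ minors of $M$, with $E_0=1$ and $E_n=0$ for $n>m$. For $\chi\in X$, the hypotheses give
$$\sum_{n\ge0}q^{-n}E_n(\chi)=\det\big(I+q^{-1}M(\chi)\big)=\begin{cases}1&\text{if }\chi=1,\\0&\text{if }\chi\ne1.\end{cases}\tag{4}$$

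Since $M(1)=0$, every elementary divisor of $M(\chi)$ has valuation at least $1$. All but at most $r$ of them have valuation at least $e+1$. For $n\ge r$, every $n\times n$ minor of $M(\chi)$ therefore has valuation at least $n+(n-r)e$, and so
$$v\big(q^{-n}E_n(\chi)\big)\ge n-re.$$
Thus the terms of (4) with $n>re$ lie in $\lambda\mathcal O$. The remaining terms add up to $q^{-re}f(\chi)$, where
$$f=\sum_{n\le re}q^{re-n}E_n\in\mathbb Z_p[A].$$
Summing (4) over $X$, we obtain
$$q^{-re}\sum_{\chi\in X}f(\chi)\in1+\lambda\mathcal O.$$
On the other hand, $\sum_{\chi\in X}\chi(a)$ is $0$ or $p^m$ for each $a\in A$, so $\sum_{\chi\in X}f(\chi)\in p^m\mathbb Z_p$. Hence $p^m$ divides $q^{re}$, that is, $m\le jre$. □

The next proposition passes from one character to an average.

**Proposition 3.2.** *For every square matrix $M$ over $\mathbb Z_p[A]$ and every $\chi_0\in\hat A$,*
$$\frac1{|\hat A|}\sum_{\chi\in\hat A}\rho(M(\chi))\ge2^{-e-1}\rho(M(\chi_0)).$$

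*Proof.* Let $\psi_1,\dots,\psi_{e+1}\in\hat A$. For $J\subseteq\{1,\dots,e+1\}$, put $\psi_J=\prod_{i\in J}\psi_i$. For every $a\in A$,
$$\sum_J(-1)^{|J|}(\chi_0\psi_J)(a)=\chi_0(a)\prod_{i=1}^{e+1}\big(1-\psi_i(a)\big)\in\lambda^{e+1}\mathcal O=q\lambda\mathcal O.$$
By linearity, $\sum_J(-1)^{|J|}M(\chi_0\psi_J)\equiv0\pmod{q\lambda}$. Then (3) gives
$$\rho(M(\chi_0))\le\sum_{J\ne\emptyset}\rho(M(\chi_0\psi_J)).$$
Now choose the $\psi_i$ independently and uniformly. For each non-empty $J$, the character $\chi_0\psi_J$ is uniformly distributed in $\hat A$. Taking expectations proves the proposition. □

## 4. A refinement of Schreier's inequality

**Theorem 4.1.** *Let $G\neq1$ be a finitely generated pro-$p$ group, and let $H$ be uniformly distributed among its subgroups of index $p$. For $j\ge1$, put $c_j=8^{-jp}$. Then*
$$\frac1p\,\mathbb E\,d_j(H)\le(1-c_j)\,d(G)+c_j\,d_{j+1}(G).$$

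*Proof.* Keep the notation $q,e,\rho$ of section 3. Put $d=d(G)$ and $m=d-d_{j+1}(G)$. If $m=0$, the result follows from (1), so assume $m\ge1$.

Write $G=F/R$, where $F$ is free pro-$p$ on $x_1,\dots,x_d$. Choose the $x_i$ so that their images generate the factors in a decomposition of $G^{ab}$ into procyclic groups, the first $m$ factors being those of order dividing $q$. For $i\le m$, we can then choose
$$r_i\in R\cap x_i^q[F,F].$$
Let $A=G/G^p[G,G]$, and write $\bar y$ for the image in $A$ of $y\in F$. The $\bar x_i$ form a basis of $A$.

Let $\partial_l:F\to\mathbb Z_p[A]$ be the Fox derivatives. These are the continuous maps with
$$\partial_l(yy')=\partial_l y+\bar y\,\partial_ly',\qquad \partial_lx_i=\delta_{il};$$
they exist because $\mathbb Z_p[A]\rtimes A$ is a pro-$p$ group. They satisfy
$$\sum_{l=1}^d(\partial_ly)(\bar x_l-1)=\bar y-1,\tag{5}$$
since both sides are crossed homomorphisms which agree on the $x_i$. Define
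$$M=\big(\partial_lr_i-q\delta_{il}\big)_{1\le i,l\le m}.$$

*Step 1: the average of $\rho(M(\chi))$.* The map $y\mapsto(\partial_ly)(1)$ is a homomorphism $F\to\mathbb Z_p$. Hence $(\partial_lr_i)(1)=q\delta_{il}$, and $M(1)=0$.

Let $X$ be the group of characters of $A$ which are trivial on $\bar x_{m+1},\dots,\bar x_d$. It has order $p^m$. For $\chi\ne1$ in $X$, the column vector $w=(\chi(\bar x_l)-1)_{l\le m}$ is non-zero. Applying (5) to $r_1,\dots,r_m$ gives $(qI+M(\chi))w=0$. So Proposition 3.1 applies. Combining it with Proposition 3.2, and using $\rho(M(1))=0$, we find
$$\frac1{|\hat A|-1}\sum_{\chi\ne1}\rho(M(\chi))\ge\frac m{2^{e+1}je}.\tag{6}$$

*Step 2: the meaning of $\rho(M(\chi))$.* Let $\chi\in\hat A$ be non-trivial, and let $H$ be its kernel in $G$. We claim that
$$d_j(H)\le pd-\rho(M(\chi)).\tag{7}$$

The preimage $\tilde H$ of $H$ in $F$ is free of rank $n=1+p(d-1)\le pd$. Let $\bar R$ be the image of $R$ in $\tilde H^{ab}/q\simeq(\mathbb Z/q)^n$. Then $H^{ab}/q\simeq(\mathbb Z/q)^n/\bar R$. By the theory of elementary divisors,
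$$d_j(H)=n-d(\bar R).$$
Consider the map
$$\phi:\tilde H\longrightarrow(\lambda\mathcal O/q\lambda\mathcal O)^m,\qquad \phi(y)=\big((\partial_ly)(\chi)-(\partial_ly)(1)\big)_{l\le m}.$$
It is a homomorphism, because $\chi(\bar y)=1$ for $y\in\tilde H$. Its target is abelian and killed by $q$, so it factors through $\tilde H^{ab}/q$. Moreover, $\phi(r_i)$ is the $i$th row of $M(\chi)$ modulo $q\lambda$. The abelian group generated by these rows is thus a subquotient of $\bar R$, and is generated by $d(\bar R)$ elements. These elements also generate the $\mathcal O$-module spanned by the rows. Hence $\rho(M(\chi))\le d(\bar R)$, which proves (7).

*Step 3: conclusion.* Each subgroup of index $p$ is the kernel of exactly $p-1$ non-trivial characters of $A$. So (6) and (7) give
$$\frac1p\,\mathbb E\,d_j(H)\le d-\frac m{2^{e+1}pje}.$$
Since $e+1\le jp$, the denominator is at most $2^{jp}(jp)^2\le8^{jp}$. The right side is therefore at most $d-c_jm$, as required. □

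## 5. The random chain of a $B$-bounded group

**Theorem 5.1.** *Let $G$ be a $B$-bounded pro-$p$ group with random chain $(H_s)$. Let $k\ge2$ be an integer, and put $\gamma=3^{-pk^2}$. Then, for all $s\ge0$,*

(1) $\ \mathbb E\,\eta(H_s)\le\dfrac1k+\exp\big(-\gamma\lfloor s/k\rfloor\big)$;

(2) $\ \Pr\Big(\eta(H_s)>\dfrac2k\Big)\le\dfrac k2\exp\Big(-\dfrac\gamma2\lfloor s/k\rfloor\Big)$.

*In particular, $\eta(H_s)\to0$ almost surely.*

*Proof.* Theorem 4.1, applied to $H_s$, gives
$$\mathbb E\big(\eta_j(H_{s+1})\mid H_s\big)\le(1-c_j)\,\eta(H_s)+c_j\,\eta_{j+1}(H_s).\tag{8}$$
This also holds if $H_s=1$, when both sides vanish.

Fix $s$, condition on $H_s$, and put $a=\eta(H_s)$. For $0\le t\le k-1$, let
$$u_t=a-\mathbb E\big(\eta_{k-t}(H_{s+t})\mid H_s\big).$$
We have $u_0\ge0$, and $u_0\ge a-1/k$ because $\eta_k\le 1/k$. For $t\le k-2$, apply (8) at time $s+t$ with $j=k-t-1$. Since $\eta(H_{s+t})\le a$, we get
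$$u_{t+1}\ge c_{k-t-1}\,u_t.$$
Now $c_1\cdots c_{k-1}=8^{-pk(k-1)/2}\ge\gamma$, so $u_{k-1}\ge\gamma u_0\ge\gamma(a-1/k)$. As $\eta$ does not increase along the chain, it follows that
$$\mathbb E\big(\eta(H_{s+k})\mid H_s\big)\le\eta(H_s)-\gamma\Big(\eta(H_s)-\frac1k\Big).\tag{9}$$

Taking expectations in (9) gives
$$\mathbb E\,\eta(H_{s+k})-\frac1k\le(1-\gamma)\Big(\mathbb E\,\eta(H_s)-\frac1k\Big).$$
Since $\eta(H_0)\le1$, the first assertion follows by iteration and monotonicity.

For the second, let $Y_s=\eta(H_s)$ if $\eta(H_s)>2/k$, and $Y_s=0$ otherwise. The sequence $Y_s$ is non-increasing. If $Y_s=0$, then $Y_{s+k}=0$. Otherwise $\eta(H_s)-1/k\ge Y_s/2$, and we can use (9). In both cases,
$$\mathbb E(Y_{s+k}\mid H_s)\le(1-\gamma/2)\,Y_s.$$
Hence $\mathbb E\,Y_s\le(1-\gamma/2)^{\lfloor s/k\rfloor}$, and Markov's inequality gives the second assertion.

Finally, $\eta(H_s)$ converges, being monotone. By the second assertion, its limit is almost surely at most $2/k$ for every $k$. □

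**Corollary 5.2.** *Let $k\ge2$, and put $s_k=k^23^{pk^2}$. Every $B$-bounded pro-$p$ group $G$ has an open subgroup $H$ of index at most $p^{s_k}$ such that $\eta(H')\le2/k$ for all open $H'\subseteq H$. This subgroup contains the $s_k$-th derived subgroup of $G$.*

*Proof.* By the theorem, $\mathbb E\,\eta(H_{s_k})\le1/k+\exp(-k)\le2/k$. So some value $H$ of $H_{s_k}$ has $\eta(H)\le2/k$, and its open subgroups inherit this bound. The last assertion holds because $[H_s,H_s]\subseteq H_{s+1}$ for all $s$. □

*Remark* 5.3. 1) Taking $k=\lfloor\sqrt{\log s/(2p)}\rfloor$ shows that $\mathbb E\,\eta(H_s)=O(\sqrt{p/\log s})$, with an absolute implied constant.

2) The *rank gradient* [L] of an infinite finitely generated pro-$p$ group $G$ is the infimum of $d(H)/[G:H]$ over its open subgroups. By Corollary 5.2, it vanishes if $G$ is $B$-bounded. It would not be enough to assume that $G$ is FAb, i.e. that every $H^{ab}$ is finite. Indeed, the pro-$p$ completions of the torsion groups of Schlage-Puchta [SP] (see also Osin [O]) are FAb and have positive rank gradient.

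## Part 3. Class groups

## 6. Towers with bounded root discriminant

### 6.1. Unramified extensions.

**Theorem 6.1.** *Let $K$ be any number field, and let $(L_s)$ be the random tower of $K_\emptyset/K$. For all integers $k\ge2$ and $s\ge0$,*
$$\Pr\Big(|\mathrm{Cl}_{L_s}[p]|>D_{L_s}^{2/k}\Big)\le\frac k2\exp\Big(-\frac{\lfloor s/k\rfloor}{2\cdot3^{pk^2}}\Big).$$
*If $K_\emptyset/K$ is infinite, then almost surely $d(\mathrm{Cl}_{L_s})=o([L_s:K])$.*

*Proof.* We may assume $K\ne\mathbb Q$, so that $D_K>1$. Let $H$ be an open subgroup of $G=\mathrm{Gal}(K_\emptyset/K)$, with fixed field $L$. Then $L_\emptyset=K_\emptyset$, so $H^{ab}$ is isomorphic to the $p$-Sylow subgroup of $\mathrm{Cl}_L$. By Lemma 2.1,
$$|H^{ab}|\le D_L=D_K^{[G:H]}.$$
Thus $G$ is $D_K$-bounded. With $B=D_K$, we have $|\mathrm{Cl}_L[p]|=p^{d(H)}=D_L^{\eta(H)}$. Now apply Theorem 5.1. □

**Corollary 6.2.** *Let $k\ge2$ and $s_k=k^23^{pk^2}$.*

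(1) *Every number field $K$ has an unramified extension $L$ with*
$$[L:K]\le p^{s_k}\qquad\text{and}\qquad|\mathrm{Cl}_L[p]|\le D_L^{2/k}.$$

(2) *For every number field $K$ and every $s\ge s_k$, the $s$-th field $K_s$ of the Hilbert $p$-class field tower of $K$ satisfies $|\mathrm{Cl}_{K_s}[p]|\le D_{K_s}^{2/k}$.*

*Proof.* Apply Corollary 5.2 to $\mathrm{Gal}(K_\emptyset/K)$, as in the preceding proof. The field $K_s$ is the fixed field of the $s$-th derived subgroup. □

### 6.2. Extensions of bounded depth.

An infinite extension $M/K$ is *asymptotically good* if the root discriminants of its finite subextensions are bounded. We need two facts about $K_{S,\nu}$ for finite $\nu$. By [HM1, Theorem 4.2], every finite subextension $L$ satisfies
$$\mathrm{rd}_L\le R_{S,\nu}:=\mathrm{rd}_K\prod_{\mathfrak p\in S}(N\mathfrak p)^{(\nu_{\mathfrak p}+1)/[K:\mathbb Q]}.$$
By [HM1, Theorem 3.5(3) and Remark 3.6], applied to the Galois closure of $L/K$, the field $K_{S,\nu}$ contains $L_\emptyset$.

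**Theorem 6.3.** *Let $M/K$ be an infinite $p$-extension whose finite subextensions have root discriminant at most $R$. Then $\mathrm{Gal}(M/K)$ is finitely generated. Let $(L_s)$ be the random tower of $M/K$, and let $k\ge2$. Outside an event whose probability is bounded as in Theorem 6.1,*
$$d\big(\mathrm{Gal}(M/L_s)\big)\le\frac2k\,[L_s:\mathbb Q]\,\log_p(2R^2).$$
*Moreover, $d(\mathrm{Gal}(M/F_i))=o([F_i:K])$ for every increasing sequence of finite subextensions $F_i$ with union $M$.*

*Proof.* By Lemma 2.2, $\mathrm{Gal}(M/K)$ is $B$-bounded with $B=(2R^2)^{[K:\mathbb Q]}$. The displayed inequality says that $\eta(H_s)\le2/k$, so Theorem 5.1 applies. For the last assertion, let $H$ be the subgroup given by Corollary 5.2. For large $i$, the field $F_i$ contains the fixed field of $H$, so $\eta(\mathrm{Gal}(M/F_i))\le2/k$. Since $k$ is arbitrary, we are done. □

**Corollary 6.4.** *Suppose $\nu$ is finite and $K_{S,\nu}/K$ is infinite. Then every infinite quotient of $G_{S,\nu}$ has rank gradient zero. The $p$-rank of the class group of $L$ is $o([L:K])$ almost surely along the random tower of $K_{S,\nu}/K$, and also along every tower exhausting $K_{S,\nu}$.*

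*Proof.* Apply the theorem with $R=R_{S,\nu}$. Since $L_\emptyset\subseteq K_{S,\nu}$, we have $d(\mathrm{Cl}_L)\le d(\mathrm{Gal}(K_{S,\nu}/L))$. □

**Corollary 6.5.** *An infinite $p$-extension of a number field whose Galois group has positive rank gradient is not asymptotically good.* □

## 7. Exceptional towers

We now show that the exceptional event in Theorem 6.1 can be non-empty for every $s$. We use two classical results.

(a) *Genus theory* (see [Sc]). If $K/F$ is cyclic of degree $p$ and ramified at $t$ primes, then $d(\mathrm{Cl}_K)\ge t-1-d(\mathcal O_F^\times)$.

(b) *The Golod–Shafarevich criterion with splitting* (see [NSW, Chapter X, §10]). Let $F$ be totally imaginary of degree $2r$, and let $T$ be a finite set of principal primes of $F$. If $d(\mathrm{Cl}_F)\ge2+2\sqrt{r+|T|+1}$, then $F$ has an infinite unramified $p$-extension in which $T$ splits completely.

The following proposition is essentially due to Hajir [Ha].

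**Proposition 7.1.** *There is an infinite tower of number fields $K=K^0\subset K^1\subset\cdots$, each step unramified and cyclic of degree $p$, such that $d(\mathrm{Cl}_{K^s})\ge p^s-1$ for all $s$.*

*Proof.* Let $F$ be a cyclic extension of degree $p$ of $\mathbb Q(\zeta_{4p})$, and write $[F:\mathbb Q]=2r$. By (a), if enough primes ramify in this extension, then $d(\mathrm{Cl}_F)\ge2+2\sqrt{2r+2}$. Choose a set $T$ of $r+1$ principal primes $(\varpi_i)$ of $F$. By (b), there is an infinite tower $F=F^0\subset F^1\subset\cdots$ of unramified cyclic extensions of degree $p$ in which $T$ splits completely.

Put $K=F\big((\prod_i\varpi_i)^{1/p}\big)$ and $K^s=KF^s$. The extension $K/F$ is totally ramified at $T$, so each $K^{s+1}/K^s$ is cyclic of degree $p$, and it is unramified. At least $(r+1)p^s$ primes ramify in $K^s/F^s$, while the unit group of $F^s$ has $p$-rank $rp^s$. Now apply (a). □

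A field with large class rank has many unramified extensions. For this reason the exceptional towers, although improbable, can outnumber all the others.

**Proposition 7.2.** *Let $K$ be as in Proposition 7.1. There is $\delta>0$ with the following property. Among all towers $K=L_0\subset\cdots\subset L_s$ of unramified cyclic extensions of degree $p$, counted with equal weight, the proportion with $d(\mathrm{Cl}_{L_s})\le\delta p^s$ tends to $0$ as $s\to\infty$.*

*Proof.* For $s\ge2$, the towers which begin with $K^0\subset\cdots\subset K^{s-1}$ already number at least $p^{p^{s-1}-2}$.

Consider a tower with $d(\mathrm{Cl}_{L_s})\le\delta p^s$. A pro-$p$ group is generated by any subgroup of index $p$ together with one more element. Using this and (1), we get
$$d(\mathrm{Cl}_{L_i})\le\min\big(p^i\,d(\mathrm{Cl}_K),\ \delta p^s+s\big)\qquad(0\le i<s).$$
Given $L_i$, there are at most $p^{d(\mathrm{Cl}_{L_i})}$ choices for $L_{i+1}$. For any $1\le u\le s$, the number of such towers is therefore at most $p^\Sigma$, where
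$$\Sigma=p^{s-u}d(\mathrm{Cl}_K)+u(\delta p^s+s).$$
Fix $u\ge1$ with $p^{-u}d(\mathrm{Cl}_K)\le1/(4p)$, and put $\delta=1/(4pu)$. Then $\Sigma\le p^{s-1}/2+us$, which proves the proposition. □

**Question 7.3.** Suppose $K_\emptyset/K$ is infinite. Is there $\delta>0$ such that, almost surely, $d(\mathrm{Cl}_{L_s})=O([L_s:K]^{1-\delta})$ along the random tower?
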